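\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\cat}{cat}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\title{Massey products, critical points and homoclinic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Farber's Massey product estimate for the category of the critical set of a closed 1-form, in its corrected form, which assumes the absence of homoclinic cycles. The unconditional statement announced in 1998 is false, and we include a complete counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed 1-form $\omega$ on a closed manifold $X$, with cohomology class $\xi\in H^1(X;\Z)$ and set of critical points (zeros) $S(\omega)$. If these points are non-degenerate, their number is bounded below by Novikov's theory \cite{N}. For arbitrary critical points, M.~Farber announced the following bound \cite[Theorem 2.3]{F1}, with details in \cite{F2}. Suppose that a nonzero cup-product has $m$ factors, that two of them survive all Massey products with $\xi$, and that the others have positive degree. Then $\cat(S(\omega))\ge m-1$.

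\emph{In this generality the statement is false, so it cannot be proved as it stands.} Farber himself found the error. He showed that on a closed connected manifold every nonzero integral class contains a closed 1-form with at most one zero \cite[Theorem 2.1]{F3}. In the same paper he restored the estimate for forms with finitely many zeros which have a gradient-like field without homoclinic cycles. Latschev \cite{L} generalized the dynamical part of this result, cf.\ also \cite[\S\S 6--8]{FS2}.

The purpose of this paper is to give a simpler proof of the corrected estimate. Theorem 2.3 keeps the rest of the original generality: the critical set, the field of coefficients and the flat bundles are arbitrary. For connected $X$ it implies the announced statement in all the cases where that statement is true, namely $\xi=0$ or $m=2$ (cf.\ 3.1). In 3.2 we refute the announced statement on one of the manifolds considered in \cite{F1}.

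The earlier proof passes through an auxiliary invariant $\cat(X,\xi)$. It is bounded above by means of gradient-convex neighborhoods and limits of broken trajectories \cite[\S 4]{F3}. It is bounded below by means of a description of the homology classes of a covering which can be moved to infinity \cite[\S\S 5, 6]{F3}, \cite{FS1}. We need none of these tools. Our main observation is that the two survivors come from compactly supported classes on the cyclic covering. If one support is moved forward by the flow and the other backward, their intersection concentrates near the trajectories along which the integral of $\omega$ is bounded. An induction on the components of $S(\omega)$ then finishes the proof, which is contained in \S 4.

Detecting cohomology on a compact set of bounded trajectories is an idea familiar from the work of Floer \cite{Fl} and Hofer \cite{Ho}. The induction is an attractor--repeller argument in the manner of Conley \cite{C}. The counterexample follows the plan of \cite[\S 2]{F3}, which rests on the method of Takens \cite{T}.

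\section{Main Theorem}

\subsection{Massey products}
Fix a field $\kk$. Let $p:\tilde X\to X$ be the pullback of $\R\to\R/\Z$ under a map representing $\xi$; the space $\tilde X$ may be disconnected. Triangulate $X$, order its vertices, and lift the ordered simplices to $\tilde X$. The simplicial $\kk$-cochains of $\tilde X$ with finite support form a complex $C^*$, whose cohomology is the compactly supported cohomology $H^*_c(\tilde X;\kk)$, cf.\ \cite[\S 3.3]{Ha}. This complex is free and finitely generated over $\Lambda=\kk[\tau,\tau^{-1}]$, where $\tau$ generates the group $\Z$ of covering translations.

Put $t=\tau-1$. Summation over the lifts of a simplex defines a map $p_!$ and an exact sequence
\begin{equation}
0\longrightarrow C^*\overset{t}{\longrightarrow}C^*\overset{p_!}{\longrightarrow}C^*(X;\kk)\longrightarrow 0. \label{ses}
\end{equation}
The Massey operations $d_r(v)=\pm\langle v,\xi,\dots,\xi\rangle$ of \cite{F1,F2} are the differentials of the Bockstein spectral sequence of \eqref{ses}. Explicitly, an integral cocycle $z$ representing $\xi$ identifies $C^*$ with $C^*(X;\kk)\otimes\Lambda$, with differential
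\[
c\mapsto \delta c+(-1)^{i+1}c\cup(\tau^{z}-1),\qquad i=\deg c,
\]
and the Massey products arise on expanding $\tau^z=(1+t)^z$ in powers of $t$.

Let $\beta:H^i(X;\kk)\to H_c^{i+1}(\tilde X;\kk)$ be the connecting homomorphism of \eqref{ses}. As in any Bockstein spectral sequence,
\begin{equation}
d_1(v)=\dots=d_r(v)=0\quad\Longleftrightarrow\quad \beta(v)\in t^rH_c^{i+1}(\tilde X;\kk). \label{surv}
\end{equation}
A class $v$ satisfying \eqref{surv} for every $r$ is called a \emph{$\xi$-survivor}.

\subsection{Notation}
Manifolds, forms and vector fields are $C^\infty$. As in \cite{F2}, $\cat(S)$ is the least number of closed subsets, each contractible in $S$, which cover $S$. For $K\subset X$ we write $\cat_X(K)$ for the least number of open subsets of $X$, each contractible in $X$, which cover $K$.

A vector field $W$ is \emph{gradient-like} for $\omega$ if it vanishes on $S(\omega)$ and $\omega(W)>0$ elsewhere. The gradient of $\omega$ in any Riemannian metric is an example. We denote by $\phi_s$ both the flow of $W$ and its lift to $\tilde X$. For $N\ge0$, let $K_N$ be the union of all trajectories $\gamma:\R\to X$, constant ones included, with $\int_\gamma\omega\le N$. This invariant set is compact, since it is the intersection of the decreasing family of closed sets
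\begin{equation}
K_N^s=\Big\{x\in X:\ \int_{-s}^{s}\omega(W)(\phi_u x)\,du\le N\Big\},\qquad s\ge0. \label{KN}
\end{equation}

If $\int_\gamma\omega<\infty$, then the function $\omega(W)(\gamma(s))$ is non-negative, integrable and uniformly continuous, so it tends to $0$ as $s\to\pm\infty$. Hence the backward and forward limit sets of $\gamma$, which are nonempty and connected, lie in $S(\omega)$. We say that $\gamma$ \emph{begins} and \emph{ends} at the connected components of $S(\omega)$ containing them. A \emph{homoclinic cycle} is a cyclic sequence of $q\ge1$ non-constant trajectories with finite integral, each of which ends at the component where the next one begins. For finite $S(\omega)$ this is the notion used in \cite{F3}.

\begin{theorem}
Let $\omega$ be a closed 1-form on a closed manifold $X$, with class $\xi\in H^1(X;\Z)$. Let $v_1,v_2\in H^*(X;\kk)$ be $\xi$-survivors. For $3\le i\le m$, let $v_i\in H^*(X;E_i)$ be a class of positive degree with coefficients in a flat $\kk$-vector bundle $E_i$. Assume that
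\begin{equation}
v_1\cup v_2\cup\dots\cup v_m\ne0. \label{prod}
\end{equation}
Then there is a number $N$ such that, for every gradient-like field for $\omega$:

{\rm(a)} $\cat_X(K_N)\ge m-1$;

{\rm(b)} if $K_N$ contains no homoclinic cycle, then
\begin{equation}
\cat(S(\omega))\ge m-1, \label{main}
\end{equation}
and so $\omega$ has at least $m-1$ critical points.
\end{theorem}

In particular, \eqref{main} holds as soon as one gradient-like field for $\omega$ has no homoclinic cycles. Statement (a) requires no assumption on the dynamics.

\section{Examples}

\subsection{The unconditional cases}
Let $\xi=0$, so that $\omega=dF$. By Sard's theorem $F$ is constant on each component of $S(\omega)$, and it increases strictly along non-constant trajectories. Thus there are no homoclinic cycles, and \eqref{main} always holds. With $v_1=v_2=1$ this is the classical cup-length estimate.

Let $m=2$. Then $K_N$ is nonempty by (a). Hence so is $S(\omega)$, and again \eqref{main} always holds.

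In all remaining cases with $X$ connected we have $\xi\neq0$ and $m\ge3$, and \eqref{main} fails for the form with at most one zero given by \cite[Theorem 2.1]{F3}. The next example does not depend on that theorem.

\subsection{A counterexample to the unconditional statement}
Let $\Sigma$ be a double covering of the torus $\R^2/\Z^2$, branched over two points of the circle $x_1=0$ and nontrivial over the circle $x_1=1/2$. It exists because two coordinate circles and a small loop around one puncture form a basis of the first homology of the twice punctured torus. The surface $\Sigma$ has genus $2$.

The coordinate $x_1$ defines a map $f_0:\Sigma\to\R/\Z$. Its only critical points are the two ramification points, near which it has the form $\operatorname{Re}\zeta^2$. All its fibers are connected. Indeed, the fiber over $0$ is a double covering of a circle with branch points, and the other fibers are nontrivial double coverings of circles.

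For $n\ge3$ put $Y=\R\mathbf P^{n-2}$ and $X=\Sigma\times Y$. The function
\[
h[y_0:\dots:y_{n-2}]=\sum_j jy_j^2\Big/\sum_j y_j^2
\]
on $Y$ is Morse and has integer critical values. Therefore $f=f_0+h:X\to\R/\Z$ is a Morse map with all its critical points in $f^{-1}(0)$. This fiber is connected, because it is compact and maps onto $Y$ with connected fibers. By Theorem 5.1 below, \emph{the class $\xi=[df]=[df_0]\times1$ contains a closed 1-form with at most one critical point.}

The curve $V=f_0^{-1}(1/2)$ does not separate $\Sigma$, since the fibers of $f_0$ are connected. So $\Sigma-V$ has genus one and contains two closed curves which cross transversally at a single point. Take $\kk$ algebraically closed of characteristic $2$, and let $v_1,v_2\in H^1(X;\kk)$ be the pullbacks of the classes dual to these curves. They have representing cocycles supported in the complement of $V\times Y$, over which $p$ is trivial. Lifting these cocycles to one sheet shows that $v_1,v_2$ lie in the image of $p_!$. Thus $\beta(v_1)=\beta(v_2)=0$, and both are $\xi$-survivors.

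Let $v_3=\dots=v_n$ be the pullback of a generator of $H^1(Y;\kk)$. Then \eqref{prod} holds with $m=n$, and \cite[Theorem 2.3]{F1} would give at least $n-1\ge2$ critical points, as is claimed in \cite[3.3]{F1}.

\section{Proof of Theorem 2.3}

The first lemma is the standard convergence argument for a Bockstein spectral sequence.

\begin{lemma}
Every $\xi$-survivor $v$ equals $p_!a$ for some $a\in H_c^*(\tilde X;\kk)$.
\end{lemma}

\begin{proof}
The $\Lambda$-module $H^*_c(\tilde X;\kk)$ is Noetherian, so on it $\ker t^{r+1}=\ker t^r$ for some $r$. By \eqref{surv}, $\beta(v)=t^ry$ for some $y$. Exactness gives $t^{r+1}y=t\beta(v)=0$. Hence $\beta(v)=t^ry=0$, and $v$ lies in the image of $p_!$.
\end{proof}

\begin{lemma}
Given $\omega$ and $a,b\in H^*_c(\tilde X;\kk)$, there is a number $N$ with the following property. For any gradient-like field, any open set $U\supset K_N$, any flat bundle $E$ and any class $w\in H^*(X;E)$ coming from $H^*(X,U;E)$,
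\[
p_!a\cup p_!b\cup w=0.
\]
\end{lemma}

\begin{proof}
Represent $a$ and $b$ by cocycles in $C^*$. Then $p^*p_!b=\sum_{j\in\Z}\tau^jb$, and $a\cup\tau^jb=0$ when $|j|$ exceeds some $J$. Put $b'=\sum_{|j|\le J}\tau^jb\in C^*$. The cochain identity $p_!a\cup c=p_!(a\cup p^*c)$ gives
\[
p_!a\cup p_!b\cup w=p_!(a\cup b'\cup p^*w).
\]
So it suffices to show that $a\cup b'\cup p^*w=0$ in $H_c^*(\tilde X;p^*E)$.

Say that a class in $H_c^*$ is \emph{carried} by a compact set $Q\subset\tilde X$ if it comes from the singular cohomology of the pair $(\tilde X,\tilde X-Q)$. Choose a nonempty $Q$ which carries both $a$ and $b'$. Write $p^*\omega=dF$ and set
\[
N=\max_QF-\min_QF.
\]
Each $\phi_s$ is properly homotopic to the identity of $\tilde X$, so it acts trivially on $H_c^*(\tilde X;\kk)$. Thus for every $s\ge0$ the class $a$ is carried by $\phi_s(Q)$, and $b'$ is carried by $\phi_{-s}(Q)$. By the relative cup-product, $a\cup b'\cup p^*w$ is carried by
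\[
P_s=\phi_s(Q)\cap\phi_{-s}(Q)\cap p^{-1}(X-U).
\]
For $x\in P_s$ both $\phi_sx$ and $\phi_{-s}x$ lie in $Q$, so $F(\phi_sx)-F(\phi_{-s}x)\le N$. In the notation \eqref{KN}, this gives $p(P_s)\subset K_N^s-U$. The compact sets $K_N^s-U$ decrease and have empty intersection. Hence $P_s$ is empty for large $s$, and the product vanishes.
\end{proof}

\begin{lemma}
Suppose that $S(\omega)$ has finitely many components. Let $K\subset K_N$ be a compact invariant set containing no homoclinic cycle, and let $S_1,\dots,S_l$ be distinct components whose union contains $K\cap S(\omega)$. Then for any open sets $U_j\supset S_j$ there are real numbers $s_j$ such that
\[
K\subset\phi_{s_1}(U_1)\cup\dots\cup\phi_{s_l}(U_l).
\]
\end{lemma}

\begin{proof}
We use induction on $l$. Every trajectory in $K$ begins and ends at some of the $S_j$; in particular $K$ is empty if $l=0$. Let $l>0$. As there are no cycles, there is a component, say $S_l$, at which no non-constant trajectory in $K$ begins. Choose an open set $U$ with $S_l\subset U\subset U_l$ and $\overline U\cap S(\omega)=S_l$.

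The trajectory through a point of $K\cap\partial U$ is non-constant. It therefore begins at another component, and so it leaves $\overline U$ in negative time. By compactness of $K\cap\partial U$, this happens within a time $T$ independent of the point. Consequently a trajectory in $K$ which has stayed in $U$ for time $T$ can never reach $\partial U$ afterwards. Thus the set
\[
G=\{x\in K:\ \phi_sx\in U\ \text{ for all } s\in[0,T]\},
\]
which is open in $K$ and contains $K\cap S_l$, satisfies $\phi_s(G)\subset G$ for all $s\ge0$.

It follows that the sets $\phi_{-s}(G)$ increase with $s$. The complement $K'$ of their union in $K$ is compact, invariant and disjoint from $S_l$. By induction $K'$ lies in an open set $O=\bigcup_{j<l}\phi_{s_j}(U_j)$. The compact set $K-O$ is covered by the sets $\phi_{-s}(G)$, so it lies in one of them, and hence in $\phi_{-s}(U_l)$.
\end{proof}

\subsection{End of the proof}
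By Lemma 4.1, $v_1=p_!a$ and $v_2=p_!b$. Take $N$ from Lemma 4.2.

(a) Suppose that $K_N\subset U=O_3\cup\dots\cup O_m$, where the $O_i$ are open, possibly empty, and contractible in $X$. The class $v_i$ has positive degree, so it vanishes on $O_i$ and comes from $H^*(X,O_i;E_i)$. Hence $w=v_3\cup\dots\cup v_m$ comes from the cohomology of $(X,U)$; for $m=2$ we take $w=1$ and $U=\emptyset$. Now Lemma 4.2 contradicts \eqref{prod}.

(b) Let $S(\omega)=A_1\cup\dots\cup A_r$, where the $A_i$ are nonempty, closed and contractible in $S(\omega)$. Each $A_i$ lies in a single component $S_{j(i)}$, so there are finitely many components. Since $X$ is an absolute neighborhood retract, $A_i$ has an open neighborhood $O_i$ contractible in $X$. Apply Lemma 4.3 to $K=K_N$ and $U_j=\bigcup_{j(i)=j}O_i$. It shows that $K_N$ is covered by the $r$ open sets $\phi_{s_{j(i)}}(O_i)$, each contractible in $X$. By (a), $r\ge m-1$. \qed

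\section{Colliding critical points}

It remains to prove the statement used in 3.2. In \cite[\S 2]{F3} the corresponding step is deduced from \cite{T}; we give a direct argument of the same kind. It plays no role in the proof of Theorem 2.3.

\begin{theorem}
Let $X$ be a closed manifold of dimension $n\ge3$, and let $f:X\to\R/\Z$ be a Morse map. Suppose that the fiber $L=f^{-1}(0)$ is connected and contains all the critical points. Then $df$ is cohomologous to a closed 1-form with at most one zero.
\end{theorem}

\begin{proof}
We may assume that $f$ has critical points. Call a smooth closed $n$-disk $B\subset X$ \emph{good} if $f|_B$ has a lift $g:B\to(-1,1)$ such that
\begin{equation}
g\cdot\nu(g)>0\quad\text{at each critical point of } g|_{\partial B}. \label{good}
\end{equation}
Here $\nu$ is an outward vector, whose choice does not matter at such points. Condition \eqref{good} implies that $\partial B$ contains no critical point of $f$ and is transverse to $L$. A small round disk in a Morse chart is good: $g$ is a quadratic form, so $\nu(g)=2g$ for the radial field $\nu$, and $\nu(g)\ne0$ at the critical points of $g|_{\partial B}$. Thus the critical points of $f$ are covered by disjoint good disks, each meeting $L$.

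\emph{Joining two disks.} Suppose that there are at least two disks. Removing their interiors from $L$ leaves a compact manifold with boundary. Since $L$ is connected, some component of this manifold meets two different disks $B_1,B_2$. Join them by an embedded arc in this component, which meets the boundary only at its ends and transversally. Near the arc choose coordinates $(u,y)\in\R\times\R^{n-1}$ in which the arc is $[0,1]\times0$ and
\[
f=y_1,\qquad B_1=\{u\le0\},\qquad B_2=\{u\ge1\}.
\]
To obtain them, extend a parameter on the slightly prolonged arc to a function $u$ defining the two boundaries. Then complete $f$ to $n-1$ functions which vanish on the arc and have independent differentials along it.

Connect $B_1$ and $B_2$ by a thin tube $|y|\le\eta$, and round the corners symmetrically about the $u$-axis. The result is a boundary connected sum of two disks, hence a disk. On the new part of its boundary $y\ne0$, and the outward normal has the form $\nu=(\lambda,\mu y)$ with $\mu\ge0$. At a critical point of $g=y_1$ on this part, $\nu$ is parallel to the $y_1$-axis. Then $\mu y_1\ne0$ and $g\cdot\nu(g)=\mu y_1^2>0$. So the new disk is good. Repeating this step, we obtain a single good disk $B$ containing all the critical points.

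\emph{Changing the function in the disk.} Identify $B$ with the unit disk, with polar coordinates $(r,\theta)$. By \eqref{good} and compactness there is $\epsilon\in(0,1)$ such that, for $1-\epsilon\le r\le1$, we have $g\,\partial_rg>0$ wherever $d_\theta g=0$. Choose smooth non-decreasing functions $\rho:[0,1]\to[0,1]$ and $\sigma:[0,1]\to[1-\epsilon,1]$ such that:

(i) near $r=0$, $\rho=e^{-1/r}$ and $\sigma$ is constant;

(ii) near $r=1$, $\rho=1$ and $\sigma=r$;

(iii) $\rho'+\sigma'>0$ on $(0,1]$.

\noindent The function
\[
\hat g(r,\theta)=\rho(r)\,g(\sigma(r),\theta)
\]
is smooth on $B$ and equals $g$ near $\partial B$. If $r>0$ and $d_\theta\hat g=0$, then $g$ and $\partial_rg$ are nonzero and of the same sign at $(\sigma(r),\theta)$. Therefore
\[
\partial_r\hat g=\rho'g+\rho\,\sigma'\,\partial_rg\ne0.
\]
Extend $\hat g-g$ by zero to $X$. The form $df+d(\hat g-g)$ vanishes only at the center of $B$.
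\end{proof}

\end{document}
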